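\documentclass[a4paper,10pt,reqno]{amsart}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{List colouring multipartite hypergraphs by shortlists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2000]{05C15}

\begin{abstract}
  Let $G$ be an $r$-partite $r$-uniform hypergraph with classes of size~$n$,
  whose sparse sets resemble those of a random hypergraph of average
  degree~$d$. M\'eroueh and Thomason proved that $G$ has list chromatic
  number $(g(r,\alpha)+o(1))\log_r d$, where $\alpha=\log_n d$ and $g$ is
  defined by optimising over ``preference orders''.

  We give a short, self-contained proof. For the upper bound, each vertex
  discards all but its $o(\log d)$ favourite colours, and one greedy
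  colouring finishes the job. This works with a preference order of any
  size, so the theory of preference orders behind the original proof is not
  needed.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be an $r$-uniform hypergraph, or $r$-graph, in which each vertex $v$
carries a list $L(v)$ of colours. To colour $G$ from these lists is to pick
a colour from every list so that no edge becomes monochromatic. The {\em
list chromatic number} $\chi_l(G)$, which goes back to Vizing~\cite{V} and
to Erd\H{o}s, Rubin and Taylor~\cite{ERT}, is the least $\ell$ for which
this can be done whenever all the lists have at least $\ell$ members.

For graphs, $\chi_l(K_{d,d})=(1+o(1))\log_2d$ by~\cite{ERT}, and Alon and
Krivelevich~\cite{AKr} obtained the same value for random bipartite graphs
of expected degree~$d$. Alon~\cite{A} showed that average degree $d$ by
itself forces $\chi_l$ to be at least $(1/2+o(1))\log_2d$. Using containers,
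Saxton and Thomason~\cite{ST} proved the lower bound
$(1/(r-1)+o(1))\log_rd$ for $d$-regular $r$-graphs in which no two edges
share two vertices; see Yang~\cite{Y} for recent work on the irregular case.
The upper bounds in~\cite{Dh,BDDMR}, valid for all $r$-partite $r$-graphs of
maximum degree~$d$, are much larger, of order $(d/\log d)^{1/(r-1)}$. For
random-like $r$-partite $r$-graphs, however, M\'eroueh and
Thomason~\cite{MT} found $\chi_l$ asymptotically. Our purpose is to give a
simpler proof of their theorem.

\subsection{Sparse sets in $r$-partite $r$-graphs}

From now on $r\ge2$ is fixed, the vertex set $V$ of $G$ is the disjoint union
of classes $V_1,\ldots,V_r$ of size~$n$, and every edge meets every class
once. For $X\subset V$ we put $X_i=X\cap V_i$ and
$u(X)=(|X_1|/n,\ldots,|X_r|/n)$. For $x\in[0,1]^r$ we put
$$
\pi(x)=\min_{1\le j\le r}\ \prod_{i\ne j}x_i\,,
$$
the product of the co-ordinates when a largest one is left out. A set of
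vertices is {\em independent} if it spans no edge. A hypergraph is $k$-{\em
degenerate} if each of its non-empty induced subgraphs has minimum degree at
most~$k$, and we call $X\subset V$ $k$-degenerate if $G[X]$ is. Here is
\cite[Definition~1.2]{MT}, after division by $n^{r-1}$.

\begin{defn}\label{defn:ID}
  Let $1<d\le n^{r-1}$.
  \begin{itemize}
  \item {\em Property} $I(r,n,d)$ says that $\pi(u(X))<(\log^2d)/d$
    whenever $X$ is independent.
  \item {\em Property} $D(r,n,d)$ says that $X$ is
    $(4\log d/\log\log d)$-degenerate whenever $\pi(u(X))<1/d$.
  \end{itemize}
\end{defn}

The interest of these properties is that a random $r$-partite $r$-graph of
large expected degree $d$ almost surely has both~\cite[Theorem~1.3]{MT}.

\subsection{The list chromatic number}

We always write $\alpha=\log_nd$, so that $0<\alpha\le r-1$. The function
$g(r,\alpha)$ in the theorem is given by Definition~\ref{defn:g} below.

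\begin{thm}[{M\'eroueh and Thomason~\cite[Theorem~1.5]{MT}}]\label{thm:main}
  If $G$ has properties $I(r,n,d)$ and $D(r,n,d)$, then
  $$
  \chi_l(G)=(g(r,\alpha)+o(1))\log_rd\,,
  $$
  where $o(1)\to0$ as $d\to\infty$, uniformly in $n$ and~$G$.
\end{thm}

The greater part of the original proof, the only one we know of, serves the
upper bound. There the colours are split into $m$ equal blocks, one for each
element of a preference order, and every vertex commits itself to one block.
This requires $m=o(\log\log d)$, so one has to show that nearly optimal
preference orders exist on few elements. That is done by a sampling
argument~\cite[Lemma~7.8]{MT}. The continuity needed to define $g$ is
obtained by translating preference orders into ``covers'' and back
\cite[\S7.1 and Lemma~7.7]{MT}.

Our algorithm has no blocks. Each vertex keeps a shortlist of its favourite
colours, and we show that the edges still in danger lie within a bounded
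number of degenerate sets, however large the preference order may be. A
second saving comes from expressing $g$ through a single function~$\phi$, a
minimum of monomials. One inequality for $\phi$ then carries both bounds, and
the remaining tools are first moments and greedy colouring. The error terms
also come out a little smaller than in~\cite{MT} (see Remark~\ref{rem:error}
and Theorem~\ref{thm:lb}).

Several ideas are taken from~\cite{MT}: preference orders themselves, the
count of vertices with many disliked colours, the use of degeneracy, and the
plan of the lower bound, in which random lists are assigned and colours are
ranked by popularity. Random labels and random lists descend from
Erd\H{o}s's work on Property~B~\cite{E1,E2}, and random orderings were used
for that problem by Pluh\'ar~\cite{P} and by Cherkashin and Kozik~\cite{CK}.
No result of these papers is assumed.

In~\S\ref{sec:pref} we define $g$ and~$\phi$. The upper bound is proved
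in~\S\ref{sec:ub} and the lower bound in~\S\ref{sec:lb}. For completeness,
we check in~\S\ref{sec:more} that the equation defining $g$ has a solution.
Logarithms without a base are natural, $[m]=\{1,\ldots,m\}$, and asymptotic
notation is always uniform in $n$ and~$G$.

\section{Preference orders}\label{sec:pref}

The first two definitions are those of~\cite[\S2]{MT}.

\begin{defn}
  A {\em preference order} $P$ consists of $r$ total orders
  $<_1,\ldots,<_r$ on a set of $m$ elements, for some $m\ge1$. The {\em
  point} of an element $c$ is the vector $x\in(0,1]^r$ for which $mx_i$ is
  the number of elements $c'$ with $c'\le_ic$. We write $x\in P$ if $x$ is
  the point of some element.
\end{defn}

A uniformly random $x\in P$ satisfies $\Pr(x_i\le a)\le a$ for all $a\ge0$.
Also $\Pr(x_i<1/r)<1/r$ for each~$i$, so every $P$ has a point in
$[1/r,1]^r$.

\begin{defn}\label{defn:g}
  For $0\le\theta\le1/r$ let
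  $$
  f_P(\theta)=\max\{\pi(x):\,x\in P,\ x\in[\theta,1]^r\}
  \qquad\mbox{and}\qquad
  f(r,\theta)=\inf_Pf_P(\theta)\,,
  $$
  the infimum being over preference orders of all sizes. Let
  $\beta\in[0,1/r]$ be the solution of $\beta^\alpha=f(r,\beta)$, and put
  $g(r,\alpha)=-1/\log_rf(r,\beta)$.
\end{defn}

There is at most one such $\beta$, because $f(r,\theta)$ is non-increasing
in~$\theta$. Its existence is verified in~\S\ref{sec:more}.

We shall not work with $f$ and $\beta$ directly. A set $X$ can be easy to
colour for two reasons: either $\pi(u(X))<1/d$, or some $X_i$ is empty, which
is to say $u(X)_i^\alpha<n^{-\alpha}=1/d$. The next definition treats the two
reasons together.

\begin{defn}
  For $x\in[0,1]^r$ let $\phi(x)=\min\{\pi(x),x_1^\alpha,\ldots,x_r^\alpha\}$,
  and let
  $$
  F=\inf_P\ \max_{x\in P}\ \phi(x)\,.
  $$
\end{defn}

Notice that $\phi(x)\le\pi(x)\le x_i$ for every~$i$.

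\begin{lem}\label{lem:phi}
  Let $x,y\in[0,1]^r$, $a,b>0$ and $M\ge1$. If $x_i^a\le My_i^b$ for
  all~$i$, then $\phi(x)^a\le M^{r-1}\phi(y)^b$.
\end{lem}
\begin{proof}
  The function $\phi$ is the minimum of $2r$ monomials, each with
  non-negative exponents summing to at most $r-1$. If $\mu$ is one that
  attains the minimum at~$y$, then
  $\phi(x)^a\le\mu(x)^a\le M^{r-1}\mu(y)^b=M^{r-1}\phi(y)^b$.
\end{proof}

\begin{lem}\label{lem:F}
  {\rm(a)} $r^{1-r}\le F\le\min\{1/r,r^{-\alpha}\}$.\quad
  {\rm(b)} $f(r,\beta)=F$.
\end{lem}
\begin{proof}
  Every $P$ has a point in $[1/r,1]^r$, and there $\phi\ge r^{1-r}$. On the
  other hand, take a preference order on $[r]$ in which $i$ is lowest
  in~$<_i$. Each of its points has a co-ordinate equal to $1/r$, so there
  $\phi\le\min\{1/r,r^{-\alpha}\}$. This proves~(a).

  For any $P$, the point that attains $f_P(\beta)$ has
  $\phi\ge\min\{f_P(\beta),\beta^\alpha\}=f(r,\beta)$. Moreover every
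  $x\in P$ has $\phi(x)\le f_P(\beta)$: this is clear if $x\in[\beta,1]^r$,
  and otherwise $\phi(x)\le\beta^\alpha=f(r,\beta)\le f_P(\beta)$. Hence
  $f(r,\beta)\le\max_{x\in P}\phi(x)\le f_P(\beta)$, and taking the infimum
  over $P$ gives~(b).
\end{proof}

Write $\lambda=g(r,\alpha)\log_rd$ for the value claimed in
Theorem~\ref{thm:main}. By Lemma~\ref{lem:F},
\begin{equation}\label{eqn:lambda}
  F^\lambda=\frac1d\qquad\mbox{and}\qquad
  \frac{\log_rd}{r-1}\le\lambda\le\log_rd\,.
\end{equation}

\section{A shortlist algorithm and the upper bound}\label{sec:ub}

We begin with two familiar facts about degeneracy.

\begin{lem}\label{lem:degen}
  A $k$-degenerate $r$-graph $H$ has at most $k|V(H)|$ edges, and it can be
  coloured from any lists of size $k+1$.
\end{lem}
\begin{proof}
  Remove a vertex $v$ of degree at most $k$ and use induction. Putting $v$
  back restores at most $k$ edges, each of which rules out at most one
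  colour for~$v$.
\end{proof}

The algorithm depends on a preference order $P$ and an integer $s<\ell$.

\medskip
\noindent{\bf Algorithm} for colouring $G$ from lists of size $\ell$
\begin{itemize}
\item Label each colour $c$ with a point $x(c)\in P$, chosen uniformly and
  independently.
\item For $v\in V_i$, let the {\em shortlist} $S(v)$ consist of the $s+1$
  colours $c\in L(v)$ with the largest values of $x_i(c)$, breaking ties by
  any fixed rule.
\item Let $H$ be the $r$-graph on $V$ formed by the edges $e$ of $G$ with
  $\bigcap_{v\in e}S(v)\ne\emptyset$. Colour $H$ from the shortlists.
\end{itemize}

\medskip
An edge outside $H$ cannot become monochromatic. So, by
Lemma~\ref{lem:degen}, the algorithm succeeds if $H$ is $s$-degenerate.

The reason to expect this is as follows. A colour labelled $x$ is shortlisted
by a proportion of $V_i$ not much above $x_i^\ell$, so for a good $P$ the
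vertices shortlisting it form a degenerate set. There may be very many
labels, but after they are rounded up to a fixed grid only boundedly many
sets remain to be considered.

\begin{thm}\label{thm:ub}
  Let $0<\epsilon\le1$. If $d$ is large in terms of $r$ and $\epsilon$, and
  $G$ has property $D(r,n,d)$, then
  $\chi_l(G)\le\lceil(1+\epsilon)\lambda\rceil$.
\end{thm}
\begin{proof}
  Put $\ell=\lceil(1+\epsilon)\lambda\rceil$,
  $k=\lfloor4\log d/\log\log d\rfloor$ and $q=\lceil4r/\epsilon\rceil$, and
  let lists of exactly $\ell$ colours be given. Since $F^{1-1/q}>F$, we may
  choose $P$ with $\phi(x)\le F^{1-1/q}$ for all $x\in P$.

  Let $\Gamma=\{F^{j/q}:j=0,1,\ldots,q\}$. Form $\bar x$ from $x\in P$ by
  rounding each co-ordinate up to the next member of~$\Gamma$, and let
  $Y=\{\bar x:x\in P\}$. If $x_i\le F$ for some $i$, then
  $\phi(\bar x)\le\bar x_i=F$. If not, then $\bar x_i\le F^{-1/q}x_i$ for
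  all~$i$, and Lemma~\ref{lem:phi} applies. In both cases
  $\phi(\bar x)\le F^{1-r/q}$, so by~(\ref{eqn:lambda})
  \begin{equation}\label{eqn:Y}
    \phi(y)^\ell\le F^{(1-\epsilon/4)(1+\epsilon)\lambda}\le
    d^{-1-\epsilon/2}\qquad\mbox{for all }y\in Y\,.
  \end{equation}

  Put $s=rk|Y|$ and $M=r(q+1)\binom{\ell}{s}F^{-s}$. As $|Y|\le(q+1)^r$, we
  have $s=o(\log d)$, whereas $\ell=\Theta(\log d)$. The bounds
  $\binom{\ell}{s}\le(e\ell/s)^s$ and $F\ge r^{1-r}$ now give
  $\log M=o(\log d)$. Thus, for large~$d$,
  \begin{equation}\label{eqn:M}
    s<\ell\qquad\mbox{and}\qquad M^{r-1}<d^{\epsilon/2}\,.
  \end{equation}

  Run the algorithm with this $P$ and~$s$. For $i\in[r]$ and $a\in\Gamma$ let
  $$
  W_i(a)=\{v\in V_i:\ x_i(c)\le a\mbox{ for some }c\in S(v)\}\,.
  $$
  If $v\in W_i(a)$ then at least $\ell-s$ colours $c\in L(v)$ have
  $x_i(c)\le a$. The probability of this is at most
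  $\binom{\ell}{s}a^{\ell-s}\le\binom{\ell}{s}F^{-s}a^\ell$. So the sum of
  $|W_i(a)|/(na^\ell)$ over the $r(q+1)$ pairs $(i,a)$ has expectation at
  most~$M$, and we can fix a labelling for which
  $$
  |W_i(a)|/n\le Ma^\ell\qquad\mbox{for all $i\in[r]$ and $a\in\Gamma$}\,.
  $$

  For $y\in Y$ let $W(y)=W_1(y_1)\cup\cdots\cup W_r(y_r)$.
  Lemma~\ref{lem:phi}, with (\ref{eqn:Y}) and~(\ref{eqn:M}), gives
  $$
  \phi(u(W(y)))\le M^{r-1}\phi(y)^\ell<1/d\,.
  $$
  Therefore either $\pi(u(W(y)))<1/d$, in which case $W(y)$ is
  $k$-degenerate by property $D(r,n,d)$, or $W(y)$ misses a class, in which
  case it spans no edge and is again $k$-degenerate.

  If all the vertices of an edge shortlist the colour~$c$, then the edge lies
  inside $W(y)$ for $y=\overline{x(c)}$. Hence every edge of $H$ lies inside
  one of the sets $W(y)$, $y\in Y$. By Lemma~\ref{lem:degen}, a non-empty set
  $U\subset V$ spans at most $k|Y||U|$ edges of~$H$, so $H[U]$ has average
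  degree at most $rk|Y|=s$. Thus $H$ is $s$-degenerate, and the algorithm
  succeeds.
\end{proof}

\begin{rem}\label{rem:error}
  Although Theorem~\ref{thm:main} does not need it, one may take
  $\epsilon=(\log\log d)^{-1/3}$ above; the exponent
  in~\cite[Theorem~3.3]{MT} is $-1/5$. The distribution of the labels entered
  only through the $rq$ probabilities $\Pr(x_i\le a)$ with
  $a\in\Gamma\setminus\{1\}$. By Carath\'eodory's theorem (a point in the
  convex hull of a subset of $\mathbb{R}^N$ is a convex combination of at
  most $N+1$ of its members), some distribution on at most $rq+1$ points of
  $P$ gives these same probabilities. Draw the labels from it, and let $Y$
  contain the roundings of these points only. Then
  $s=O(k/\epsilon)=O(\epsilon^2\log d)$ and
  $\log M=O(\epsilon^2\log(1/\epsilon)\log d)$. So (\ref{eqn:M}) still holds
  for large~$d$, and the rest of the proof is unchanged.
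\end{rem}

\section{The lower bound}\label{sec:lb}

We want lists such that every set of colours contains a fair share of them.
Random lists will do, by the usual exponential moment calculation.

\begin{lem}\label{lem:lists}
  Let $1\le\ell\le t$, and for $Z\subset[t]$ put
  $p_Z=\binom{|Z|}{\ell}/\binom{t}{\ell}$. There is a sequence of $n$ subsets
  of $[t]$, each of size~$\ell$, such that every $Z\subset[t]$ contains at
  least $np_Z/2-t$ terms of the sequence.
\end{lem}
\begin{proof}
  Choose the terms uniformly and independently, and let $N_Z$ of them lie
  inside~$Z$. Then $\mathbb{E}\,2^{-N_Z}=(1-p_Z/2)^n\le2^{-np_Z/2}$, so
  $\sum_Z2^{np_Z/2-N_Z}$ has expectation at most~$2^t$. For some outcome,
  therefore, every summand is at most~$2^t$.
\end{proof}

As in~\cite{MT}, a colouring from these lists ranks the colours by popularity
on each class. This is a preference order, so it has a point with
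$\phi\ge F$. The corresponding colour class is too large to be independent
unless the lists are long.

\begin{thm}\label{thm:lb}
  If $d$ is large in terms of~$r$, and $G$ has property $I(r,n,d)$, then
  $\chi_l(G)\ge\lambda-3r\log\log d$.
\end{thm}
\begin{proof}
  Let $\ell=\chi_l(G)$. We may suppose that $\ell\le\lambda$, so that
  $t=2r^{r-1}\ell^2$ is $O(\log^2d)$. Give the $n$ lists of
  Lemma~\ref{lem:lists} to the vertices of each class, and colour $G$ from
  them. Let $<_i$ arrange $[t]$ in non-decreasing order of the number of
  uses on~$V_i$. By the definition of~$F$, some colour $c$ has a point $x$
  with $\phi(x)\ge F$ in this preference order. Let $X$ be the set of vertices
  coloured~$c$, and put $w_i=\max\{|X_i|,1\}/n$.

  If some $X_i$ is empty then $\phi(w)\le n^{-\alpha}=1/d$. Otherwise
  $w=u(X)$, and property $I(r,n,d)$ applies to the independent set~$X$.
  Either way,
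  \begin{equation}\label{eqn:w}
    \phi(w)\le(\log^2d)/d\,.
  \end{equation}

  Fix $i$ and let $Z=\{c'\in[t]:c'\le_ic\}$. Since
  $x_i\ge\phi(x)\ge r^{1-r}$, we have $|Z|=x_it\ge2\ell^2$, and so
  $$
  p_Z\ge\Bigl(\frac{|Z|-\ell}{t}\Bigr)^\ell
  \ge x_i^\ell\Bigl(1-\frac{\ell^2}{|Z|}\Bigr)\ge\frac{x_i^\ell}2\,.
  $$
  A vertex of $V_i$ whose list lies inside $Z$ receives a colour from~$Z$,
  and no colour of $Z$ is used more than $|X_i|$ times on~$V_i$. Hence
  $t|X_i|\ge nx_i^\ell/4-t$, which gives
  $x_i^\ell\le4t(|X_i|+1)/n\le8tw_i$.

  This holds for every $i$, so $F^\ell\le\phi(x)^\ell\le(8t)^{r-1}\phi(w)$ by
  Lemma~\ref{lem:phi}. Using $F\le1/r$, (\ref{eqn:lambda})
  and~(\ref{eqn:w}), we obtain
  $$
  r^{\lambda-\ell}\le F^{\ell-\lambda}=dF^\ell\le(8t)^{r-1}\log^2d
  =O(\log^{2r}d)\,.
  $$
  Thus $\lambda-\ell\le(2r/\log r)\log\log d+O(1)$, and the theorem follows
  because $2/\log r<3$.
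\end{proof}

Since $\lambda\le\log_rd$ and $\epsilon$ is arbitrary, Theorems~\ref{thm:ub}
and~\ref{thm:lb} together prove Theorem~\ref{thm:main}.

\section{More on the definition of $g$}\label{sec:more}

It remains to confirm that the number $\beta$ of Definition~\ref{defn:g}
exists. We exhibit it directly, using only part~(a) of Lemma~\ref{lem:F},
whose proof did not involve~$\beta$.

\begin{prop}
  The number $\beta=F^{1/\alpha}$ lies in $(0,1/r]$ and satisfies
  $f(r,\beta)=F=\beta^\alpha$.
\end{prop}
\begin{proof}
  The first claim holds because $0<F\le r^{-\alpha}$. Every $P$ has a point
  $x$ with $\phi(x)\ge F$, that is, with $x\in[\beta,1]^r$ and $\pi(x)\ge F$.
  So $f(r,\beta)\ge F$, and we need only the reverse inequality.

  Suppose first that $\beta=1/r$. Take disjoint sets $A_1,\ldots,A_r$ of
  size~$h$ and one further element~$z$, and let $<_i$ begin with $A_i$,
  followed by~$z$. Only the point of $z$ lies in $[1/r,1]^r$, so
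  $f(r,1/r)\le((h+1)/(rh+1))^{r-1}$. Letting $h\to\infty$ gives
  $f(r,1/r)\le r^{1-r}\le F$.

  Now suppose that $\beta<1/r$. Fix an integer $h>r$ and put
  $\theta=\beta+(1-r\beta)/h$, so that $\theta^\alpha>F$. Given $F'$ with
  $F<F'<\theta^\alpha$, choose~$P$, on $m$ elements say, with $\phi(x)<F'$
  for all $x\in P$. Replace every element by $h$ copies, consecutive in each
  order. Then, for $i=1,\ldots,r$ in turn, delete the $m$ remaining copies
  that are lowest in~$<_i$. This leaves a preference order $P'$ on $(h-r)m$
  elements. If $x'\in P'$ comes from a copy of the element with point
  $x\in P$, then
  $$
  x_i'\le\frac{hx_i-1}{h-r}\qquad\mbox{for all }i\,.
  $$
  So if $x'\in[\beta,1]^r$ then $x\in[\theta,1]^r$. In that case
  $x_i^\alpha>F'$ for all~$i$, whence $\pi(x)=\phi(x)<F'$. Therefore
  $f(r,\beta)\le f_{P'}(\beta)\le(h/(h-r))^{r-1}F'$. Let $F'\to F$, and then
  let $h\to\infty$.
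\end{proof}

\end{document}
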